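\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\frT}{\mathfrak{T}}
\newcommand{\tT}{\widetilde{\mathfrak{T}}}
\newcommand{\tTheta}{\widetilde{\Theta}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the percolation threshold\\ for supercritical causal triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corlin Marchand found the critical point of oriented percolation on the causal triangulation built from a supercritical geometric Galton--Watson tree. He also showed that no infinite cluster exists at that point. We give a short, self-contained proof, which replaces his peeling exploration by two first moment identities in a single layer of the map. Between the critical point and $1$, we obtain infinitely many infinite directed clusters, no two of which are met by a common cluster. The original paper asserts this coexistence for non-directed clusters as well. We show that this version is false for $p>2/3$.
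\end{abstract}

\section{Introduction and main results}

An infinite, locally finite plane tree defines a \emph{causal triangulation} in two steps. First, each generation other than the root is closed into a cycle of horizontal edges. Second, in every face, all vertices of the bottom side but the rightmost are joined to the top-right corner.

Fix $\alpha\in(1/2,1)$, and put $\beta=1-\alpha$ and $m=\alpha/\beta>1$. Let $T$ be a Galton--Watson tree with offspring law $\mu(k)=\beta\alpha^k$, $k\geq0$, whose mean is $m$. The \emph{supercritical causal triangulation} (SCT) $\frT$ is the causal triangulation of $T$, conditioned on $T$ being infinite.

Causal triangulations come from quantum gravity \cite{AL}. The geometry of causal maps is studied in \cite{CHN} for critical trees and in \cite{Bud} for supercritical ones. Non-oriented percolation on critical causal triangulations is treated in \cite{CYZ}. The oriented model below is due to Corlin Marchand \cite{CM}.

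\paragraph{Results.}
Discard the horizontal edges, direct the others away from the root, and open each of them independently with probability $p$. Paths are directed unless stated otherwise. The \emph{cluster} $\calC(v)$ is the set of vertices reached from $v$ by an open path, $v$ included. We write $\bbP_p$ for the joint law of $\frT$ and the percolation, and $\Theta(p)$ for the $\bbP_p$-probability that the cluster of the root is infinite.

\begin{theorem}\label{thm:main}
Set
\[
p_c=\frac{\eta}{1+\eta},\qquad\text{where}\qquad \eta=\frac1{m+1}\sum_{n\geq0}\frac{m-1}{m^{n+1}-1}.
\]
\begin{enumerate}[(i)]
\item If $p\leq p_c$, then $\bbP_p$-almost surely all clusters are finite. In particular $\Theta(p)=0$.
\item If $p>p_c$, then $\Theta(p)>0$.
\item If $p_c<p<1$, then $\bbP_p$-almost surely there are infinitely many disjoint infinite clusters $\calC(w_1),\calC(w_2),\dots$ They can be chosen so that no cluster of $\frT$ meets two of them.
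\end{enumerate}
\end{theorem}

This is the phase transition theorem \cite[Theorem~1]{CM}, with one correction. That paper observes that two disjoint clusters should not be counted separately if both lie in a third one. The last sentence of (iii) excludes this. To exclude it, the comment following the theorem in \cite{CM} claims more: that infinitely many infinite clusters remain when the directions of the edges are forgotten. We do not prove that claim, because it is false.

\begin{proposition}\label{prop:unique}
If $p>2/3$, then on any infinite causal triangulation the open edges almost surely form at most one infinite non-directed component.
\end{proposition}

Since $p_c<1$, the non-directed claim fails for every $m>1$, on the interval $\max(p_c,2/3)<p<1$. The critical exponents and the scaling limit in \cite[Theorems~2 and~3]{CM} are separate results, which we do not revisit.

\paragraph{Techniques.}
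The proof in \cite{CM} adapts the peeling method of Angel \cite{Ang}. It decomposes a half-plane model into ascending and descending trees, establishes a spatial Markov property, and follows the contour of the cluster to produce a random walk. A further search procedure then transfers the result to the SCT.

We keep the half-plane model, but we do not explore the cluster. We consider the set of vertices of height $0$ that are connected to height $n$. It is a renewal set, and passing from $n$ to $n+1$ involves only one layer of edges. Counting the useful edges of that layer in two ways gives a linear recursion, which determines the percolation probability exactly. For the transfer we use the \emph{wide trees} of \cite{CM}, only as deterministic obstacles to paths. That they occur with positive probability is taken there from \cite{Bud}; here it follows from an explicit martingale.

The computation in Section~\ref{sec:recursion} is a variant of the classical one for thinned renewal processes, which goes back to R\'enyi \cite{Ren}. Renewal structures within a generation of a linear-fractional branching process are also well known \cite{LP,Sag}. Proposition~\ref{prop:unique} is the usual Peierls argument in the planar dual \cite{Gri}. No result of \cite{CM} is used. From branching process theory we need only that the generation sizes of $T$ tend to infinity almost surely on the event of survival, which has positive probability \cite[Chapter~I]{AN}.

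\paragraph{Organisation of the paper.}
Section~\ref{sec:half} sets up the half-plane model, and Section~\ref{sec:perco} computes its percolation probability. Section~\ref{sec:sct} proves Theorem~\ref{thm:main} and Proposition~\ref{prop:unique}. Section~\ref{sec:open} lists two questions.

\section{The half-plane model}\label{sec:half}

\subsection{Definition of the model}

Let $f$ be a plane forest, that is, a finite or infinite sequence of plane trees. Each of its generations is ordered from left to right. We write $h(v)$ for the height of a vertex $v$, and $T_v$ for the subtree formed by $v$ and its descendants. A vertex is \emph{fertile} if it has a child.

The directed graph $G(f)$ has two kinds of edges. A \emph{tree edge} goes from each vertex to each of its children. A \emph{diagonal} goes from each vertex $v$ to the first child of the nearest fertile vertex strictly to the right of $v$, if there is such a vertex.

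In a causal triangulation, the bottom side of the face below a horizontal edge $yy'$ runs from the parent of $y$ to the parent of $y'$. So the triangulation step joins each non-root vertex to the first child of the next fertile vertex in the \emph{cyclic} order. The directed edges of $\frT$ are therefore those of $G(T)$, together with the \emph{seam edges}. These go from each non-root vertex with no fertile vertex on its right to the leftmost vertex of the next generation.

We attach the percolation to the trees. A vertex with $k$ children carries $k+1$ independent Bernoulli($p$) \emph{marks}. They give the states of its $k$ tree edges and of its diagonal or seam edge, if it has one. From now on all trees are marked, and $\bbP$ is the law without conditioning on survival. The case $p=0$ being trivial, we assume $p>0$.

Let $T_0,T_1,\dots$ be independent copies of $T$. The \emph{half-plane model} is $\tT=G(T_0,T_1,\dots)$. It is the part of the half-plane triangulation of \cite{CM} lying at nonnegative heights. Almost surely each generation is infinite, and we label the vertices of height $h$ as $(0,h),(1,h),\dots$ from left to right.

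\subsection{Basic properties}

\paragraph{Subforests.}
An edge of $G(f)$ starting in $T_v$ ends in $T_v$ or in the subtree of a vertex to the right of $v$. If $f'$ consists of the subtrees of consecutive vertices of one generation, then $G(f')$ is the subgraph of $G(f)$ induced on $f'$. Both facts are immediate from the definition.

\paragraph{Stationarity.}
The subtrees of $(i,h),(i+1,h),\dots$ form a copy of $(T_0,T_1,\dots)$, and no edge leaves their union. This copy is independent of the offspring numbers and marks at heights less than $h$. In particular, all vertices of $\tT$ have the same probability of starting an open path of a given length.

\paragraph{A layer is a random walk.}
List the edges from height $0$ to height $1$ from left to right. Say that edge number $t\geq0$ goes from $(I_t,0)$ to $(J_t,1)$, and let $\omega_t=1$ if it is open and $\omega_t=0$ otherwise. If $(i,0)$ has $k$ children, then its $k+1$ edges end at consecutive vertices, and the first edge of $(i+1,0)$ ends at the last of these. So this vertex contributes $k$ steps $(0,1)$ to the sequence $(I_t,J_t)$, followed by one step $(1,0)$. Since $\mu(k)=\alpha^k\beta$, the sequence $(I_t,J_t)$ is a random walk from $(0,0)$ with independent steps
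\begin{equation}\label{eq:walk}
(0,1)\ \text{ with probability }\alpha,\qquad (1,0)\ \text{ with probability }\beta.
\end{equation}
The $\omega_t$ are i.i.d.\ Bernoulli($p$) variables, independent of the walk.

\section{Percolation on the half-plane}\label{sec:perco}

Let $\tTheta(p)$ be the probability that the cluster of $(0,0)$ in $\tT$ is infinite.

\begin{theorem}\label{thm:half}
For $0<p\leq1$,
\[
\tTheta(p)=\max\Big(0,\ 1-\eta\,\frac{1-p}{p}\Big).
\]
In particular, $\tTheta(p)>0$ if and only if $p>p_c$.
\end{theorem}

For $n\geq0$, define
\[
A_n=\{i\in\bbN:\ \text{an open path of length $n$ starts at }(i,0)\},\qquad r_n=\bbP(0\in A_n),
\]
where $\bbN=\{0,1,\dots\}$. By stationarity, $\bbP(i\in A_n)=r_n$ for all $i$. Every vertex has an outgoing edge, so $r_n\geq p^n>0$. Degrees are finite, so $r_n$ decreases to $\tTheta(p)$.

\subsection{A renewal property}

For $A\subset\bbN$ and $k\in\bbN$, put $A^k=\{j\in\bbN:k+j\in A\}$. A random set $A$ \emph{regenerates} with law $\nu$ if, for every $k$, on the event $\{k\in A\}$ the conditional law of $A^k$ given $A\cap[0,k]$ is $\nu$.

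Fix $n$, and let $B$ be the set of $j$ such that an open path of length $n$ starts at $(j,1)$. It is a copy of $A_n$, independent of $(I_t,J_t,\omega_t)_{t\geq0}$. Call edge $t$ \emph{useful} if $J_t\in B$, and \emph{good} if it is useful and open. Then
\[
A_{n+1}=\{I_t:\ \text{edge $t$ is good}\}.
\]
The past at time $t$ is the $\sigma$-field $\calF_t$ generated by $(I_u,J_u,\omega_u)_{u\leq t}$ and $B\cap[0,J_t]$. These $\sigma$-fields increase with $t$. The future at time $t$ is
\[
\Phi_t=\Big((I_{t+u}-I_t,\ J_{t+u}-J_t,\ \omega_{t+u})_{u\geq1},\ B^{J_t}\Big).
\]

\begin{lemma}\label{lem:renewal}
The following holds for every $n\geq0$.
\begin{enumerate}[(a)]
\item The set $A_n$ regenerates, with some law $\nu_n$.
\item Let $\tau$ be an $(\calF_t)$-stopping time such that edge $\tau$ is useful whenever $\tau<\infty$. On $\{\tau<\infty\}$, the conditional law of $\Phi_\tau$ given $\calF_\tau$ is that of $\big((I_u,J_u,\omega_u)_{u\geq1},B^*\big)$, where $B^*$ has law $\nu_n$ and is independent of the walk and of $\omega$.
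\end{enumerate}
\end{lemma}

\begin{proof}
The set $A_0=\bbN$ regenerates. Assume (a) for $n$, and fix $t$. Conditioning on $(I_u,J_u,\omega_u)_{u\leq t}$ turns $J_t$ into a constant. It does not affect $B$, the later steps or the later states, and these three are independent. So (a) shows that on $\{J_t\in B\}$, the conditional law of $\Phi_t$ given $\calF_t$ is the one stated in (b). Summing over the events $\{\tau=t\}$ proves (b) for $n$.

Now fix $k$, and let $\tau$ be the first good edge with $I_\tau=k$. Then $\{k\in A_{n+1}\}=\{\tau<\infty\}$. On this event, $A_{n+1}\cap[0,k]$ is determined by $\calF_\tau$, while
\[
A_{n+1}^k=\{0\}\cup\big\{I_{\tau+u}-I_\tau:\ u\geq1,\ J_{\tau+u}-J_\tau\in B^{J_\tau},\ \omega_{\tau+u}=1\big\}
\]
is a function of $\Phi_\tau$ that does not depend on $k$. Hence (b) for $n$ implies (a) for $n+1$.
\end{proof}

\subsection{The one-layer recursion}\label{sec:recursion}

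For $s\in[0,1)$, set
\[
g_n(s)=\bbE\big[s^{\min A_n}\big],\qquad \phi(s)=\frac{\alpha}{1-\beta s}\in[0,1),
\]
with the conventions $0^0=1$, $\min\emptyset=\infty$ and $s^\infty=0$. Thus $g_0=1$ and $g_n(s)\geq g_n(0)=r_n>0$.

\begin{proposition}\label{prop:recursion}
For all $n\geq0$ and $s\in[0,1)$,
\begin{equation}\label{eq:recursion}
\frac1{g_{n+1}(s)}=\frac1{g_n(\phi(s))}+\frac{1-p}{p}\cdot\frac{\beta(1-s)}{r_n}.
\end{equation}
\end{proposition}

\begin{proof}
Give edge $t$ the weight $s^{I_t}$. Since $B$ is independent of the walk \eqref{eq:walk}, the expected total weight of the useful edges is
\[
M=r_n\sum_{t\geq0}(\alpha+\beta s)^t=\frac{r_n}{\beta(1-s)}.
\]
The expected total weight of the good edges is $pM$. We compute both quantities again, using
\[
K=\bbE\Big[\sum_{u\geq1}s^{I_u}\one_{\{J_u\in B^*\}}\Big]<\infty.
\]

The first useful edge occurs when $J$ first reaches $\min B$. The number of steps $(1,0)$ made before each step $(0,1)$ has generating function $\phi$, and these numbers are independent. So the first useful edge has expected weight $\bbE[\phi(s)^{\min B}]=g_n(\phi(s))$. The first good edge starts at $\min A_{n+1}$, so it has expected weight $g_{n+1}(s)$. Applying Lemma~\ref{lem:renewal}(b) at each of these two edges gives
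\[
M=g_n(\phi(s))\,(1+K),\qquad pM=g_{n+1}(s)\,(1+pK).
\]
Therefore
\[
\frac1{g_{n+1}(s)}-\frac1{g_n(\phi(s))}=\frac{1+pK}{pM}-\frac{1+K}{M}=\frac{1-p}{pM}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $s_0=0$ and $s_{k+1}=\phi(s_k)$. The identity $\frac1{1-\phi(s)}=1+\frac m{1-s}$ gives
\[
\frac1{1-s_{k-1}}=1+m+\dots+m^{k-1}=\frac{m^k-1}{m-1}.
\]
Write $u_n=1/r_n=1/g_n(s_0)$. Apply \eqref{eq:recursion} successively at $s_0,\dots,s_{n-1}$, and use $g_0=1$ and $\beta=1/(m+1)$. This yields
\[
u_n=1+\sum_{k=1}^nb_k\,u_{n-k},\qquad\text{where}\qquad b_k=\frac{1-p}{p}\cdot\frac1{m+1}\cdot\frac{m-1}{m^k-1}.
\]
Put $\lambda=\sum_{k\geq1}b_k=\eta(1-p)/p$. The sequence $u_n$ increases to $u=1/\tTheta(p)\in[1,\infty]$, and $u=1+\lambda u$ whenever $u$ is finite. If $\lambda\geq1$, this forces $u=\infty$. If $\lambda<1$, induction gives $u_n\leq1/(1-\lambda)$, so $u$ is finite and equals $1/(1-\lambda)$.
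\end{proof}

\section{Percolation on the SCT}\label{sec:sct}

Two things separate $\frT$ from $\tT$. A path of $\frT$ might use infinitely many seam edges, and a path of $\tT$ might visit infinitely many of the trees $T_i$. Wide trees rule out both.

\subsection{Wide trees}

For a vertex $v$, let $W_0(v)=\{v\}$. To form $W_{j+1}(v)$, take all children of the vertices of $W_j(v)$ and delete the leftmost of these children, if there is any. We say that $v$, or $T_v$, is \emph{wide} if every $W_j(v)$ is nonempty. In that case, let $L(v)$ be the set of vertices that lie, for some $j\geq 0$, in the generation of $W_j(v)$ and strictly to the left of all of $W_j(v)$.

\begin{lemma}\label{lem:wall}
Let $v$ be a wide vertex of $\frT$ or $\tT$. An edge starting in $L(v)$ ends in $L(v)$ and is not a seam edge. A seam edge starting at height at least $h(v)$ ends in $L(v)$.
\end{lemma}

\begin{proof}
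Let $y$ be the child deleted in forming $W_{j+1}(v)$. Then $y$ and all vertices on its left belong to $L(v)$. This covers the endpoint of any seam edge starting at height $h(v)+j$. A vertex to the left of $W_j(v)$ has a fertile vertex on its right, namely the parent of $y$. So it has no seam edge, and its edges end at $y$ or to the left of $y$.
\end{proof}

\begin{lemma}\label{lem:wide}
We have $\bbP(T\text{ is wide})\geq(1-1/m)^2>0$.
\end{lemma}

\begin{proof}
Let $Y_j=|W_j(\text{root})|$. Given the past and $Y_j=y$, we have $Y_{j+1}=\max(S-1,0)$, where $S$ is a sum of $y$ independent variables of law $\mu$. At the point $x=1/m$, the generating function $z\mapsto\beta/(1-\alpha z)$ of $\mu$ and its derivative both equal $x$. Hence $\bbE[x^S]=x^y$ and $\bbE[Sx^{S-1}]=yx^y$.

Set $H(y)=(1+(1-x)y)\,x^y$. Then
\[
\bbE[H(S-1)]=\bbE\big[x^S+(1-x)Sx^{S-1}\big]=H(y).
\]
Since $H(-1)=H(0)=1$, the process $H(Y_j)$ is a nonnegative martingale. Therefore $\bbP(Y_j=0)\leq H(1)=1-(1-x)^2$ for every $j$.
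\end{proof}

We also need the standard fact that a pattern of positive probability appears throughout the tree.

\begin{lemma}\label{lem:pattern}
Let $\calE$ be a measurable set of marked trees with $\varepsilon=\bbP(T\in\calE)>0$. Almost surely, every vertex of $T$ with an infinite subtree has two distinct descendants of equal height whose subtrees belong to $\calE$.
\end{lemma}

\begin{proof}
There are countably many possible vertices, so by the branching property it suffices to treat the root. Given the size $Z_n$ of generation $n$, the number of its vertices with subtree in $\calE$ is binomial with parameters $Z_n$ and $\varepsilon$. Since $Z_n\to\infty$ on survival, the probability that $T$ survives and this number is at most $1$ tends to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{No percolation for $p\leq p_c$.}
By Theorem~\ref{thm:half} and stationarity, $\tT$ almost surely contains no infinite open path. Neither does its subgraph $G(T_0)$, which has the law of $G(T)$. By Lemmas~\ref{lem:wide} and~\ref{lem:pattern}, $\frT$ almost surely has a wide vertex $v$. By Lemma~\ref{lem:wall}, a path uses at most one seam edge starting at height $h(v)$ or more. So an infinite open path of $\frT$ would have an infinite tail in $G(T)$. Hence there is none, and all clusters are finite. This proves (i).

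\paragraph{Percolation for $p>p_c$.}
For $k\geq3$, let $E_k$ be the event that $T_1$ and $T_k$ are wide and that an infinite open path of $\tT$ starts at $(2,0)$. Almost surely some $T_k$ with $k\geq3$ is wide. Moreover $T_1$ is independent of $T_2,T_3,\dots$, which determine the cluster of $(2,0)$. Hence
\[
\bbP\Big(\bigcup_{k\geq3}E_k\Big)=\bbP(T\text{ is wide})\,\tTheta(p)>0,
\]
and we fix $k$ with $\bbP(E_k)>0$. When $T_k$ is wide, Lemma~\ref{lem:wall} confines the paths from $(2,0)$ to $T_2\cup\dots\cup T_k$. So $E_k$ is a property of the finite sequence $(T_0,\dots,T_k)$, and the infinite path lies in $G(T_0,\dots,T_k)$.

Call a vertex $v$ of $T$ \emph{favourable} if it has exactly $k+1$ children $v_0,\dots,v_k$ and $(T_{v_0},\dots,T_{v_k})$ has property $E_k$. Then $\calC(v_2)$ is infinite. The root is favourable with probability $\mu(k+1)\bbP(E_k)$, regardless of the states of its own edges. If in addition its edge to $v_2$ is open, then both its cluster and $T$ are infinite. Thus $\Theta(p)\geq p\,\mu(k+1)\,\bbP(E_k)>0$, which proves (ii).

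\paragraph{The number of infinite clusters.}
Let $p_c<p<1$. Call $v$ \emph{sealed} if it is favourable and its $k+1$ tree edges are closed. This is a property of $T_v$, and it has positive probability. We claim that
\begin{equation}\label{eq:sealed}
\text{if $v$ is sealed and $\calC(u)$ meets $\calC(v_2)$, then $u\in T_v$.}
\end{equation}

Put $R=(T_{v_1}\cup\dots\cup T_{v_k})\setminus L(v_1)$. By Lemma~\ref{lem:wall}, a path from $v_2$ stays in $L(v_k)$ and uses no seam edge. So $\calC(v_2)\subset T_{v_2}\cup\dots\cup T_{v_k}\subset R$. As $R\subset T_v$, it remains to see that no open edge enters $R$ from outside.

Diagonals and seam edges always end at first children. So the only edges ending at $v_1,\dots,v_k$ are the closed tree edges of $v$. Any other edge entering $R$ would start at a vertex $x\notin R$ with $h(x)>h(v)$. There are two cases.
\begin{itemize}
\item If $x\in L(v_1)$, then the edge ends in $L(v_1)$.
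\item Otherwise $x$ lies in the subtree of a vertex to the right of $v_k$. The edge then ends in such a subtree, or it is a seam edge and ends in $L(v_1)$.
\end{itemize}
In neither case does it end in $R$. This proves \eqref{eq:sealed}.

By Lemma~\ref{lem:pattern}, an infinite $T$ almost surely contains two sealed vertices $x_1,y_1$ of equal height. The tree $T_{y_1}$ is infinite, so it contains two sealed vertices $x_2,y_2$ of equal height, and so on. The subtrees $T_{x_1},T_{x_2},\dots$ are pairwise disjoint. Let $w_i$ be the child $v_2$ of $v=x_i$. Each $\calC(w_i)$ is infinite, and by \eqref{eq:sealed} no cluster meets two of them. In particular they are pairwise disjoint, which proves (iii). \qed

\subsection{Non-directed clusters}

A wide tree stops directed paths only. A non-directed path can enter it by running backwards along an outgoing edge. This is why the argument of \cite[Section~4.1]{CM} does not separate non-directed clusters.

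\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Draw generation $r$ on the circle of radius $r$ in the plane. Each triangle has exactly one horizontal side, and each horizontal edge separates a triangle below it from a triangle above it. Erasing the horizontal edges therefore leaves a locally finite plane map $Q$ whose faces are bounded and have degree four.

Group two faces of $Q$ into the same class if they are joined by a dual path crossing only closed edges. At most $4\cdot3^{n-1}$ self-avoiding dual paths of length $n$ start at a given face. Each crosses only closed edges with probability $(1-p)^n$. Since $3(1-p)<1$, almost surely all classes are finite.

Suppose that $x$ and $y$ lie in infinite non-directed components, and join them by a path of $Q$, open or not. Let $U$ be the union of the classes of all faces touching this path. The edges of the faces in $U$ form a finite connected plane graph containing $x$ and $y$. The boundary $\Gamma$ of its outer face is connected. Each edge of $\Gamma$ separates a face in $U$ from a face not in $U$, so it is open. The components of $x$ and $y$ are unbounded, so both meet $\Gamma$. Hence they coincide.
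\end{proof}

\section{Open problems}\label{sec:open}

\paragraph{Non-directed coexistence.}
For which pairs $(m,p)$ with $p_c<p\leq2/3$ are there infinitely many infinite non-directed components? For $m$ close to $1$ this range of $p$ is empty, since $\eta\to\infty$ as $m\downarrow1$.

\paragraph{Other offspring laws.}
The arguments of Section~\ref{sec:perco} rely on the independence of the steps in \eqref{eq:walk}, which is special to the geometric law. Is there an analogue of \eqref{eq:recursion}, perhaps matrix-valued, when these steps are driven by a finite Markov chain?

\end{document}
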